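# On the number of immersed essential surfaces in 3-manifolds of bounded rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a hyperbolic 3-manifold, closed or with cusps or totally geodesic boundary, the immersed essential surfaces of a given Euler characteristic are obtained from finitely many by twisting along thin curves. We bound the number needed by a polynomial in the rank of the fundamental group, independently of the volume and the injectivity radius. For closed surfaces of genus $g$ in closed manifolds the degree is at most $5g-5$, and it cannot be less than $2g-2$.

---

Let $M$ be a compact connected orientable 3-manifold. We call $M$ *hyperbolic* if the complement of its boundary tori has a complete hyperbolic metric of finite volume with totally geodesic, possibly empty, boundary. The *rank* of $M$ is the least number of generators of $\pi_1M$.

An *essential surface* is a map $f:(F,\partial F)\to(M,\partial M)$ of a compact connected orientable surface with $\chi(F)<0$, which is injective on $\pi_1$ and sends no essential arc to an arc homotopic into $\partial M$. It need not be an embedding. We identify two surfaces that differ by a homotopy of pairs and a homeomorphism of $F$. So a closed essential surface is a conjugacy class of surface subgroups.

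Hass, Wang and Zhou [HWZ] asked when the number of boundary slopes of such surfaces has a bound independent of $M$. We ask this for the surfaces themselves.

**Questions.**

(1) Do the essential surfaces of a given Euler characteristic admit a finite description whose size depends only on the rank of $M$?

(2) If so, how fast does the size grow with the rank?

The closest earlier results are the following.

(1) For a given genus, the number of boundary slopes is bounded independently of $M$ when $\partial M$ is a torus [HRW]. In general it is bounded in terms of the genus of $\partial M$, or of the volume [HWZ].

(2) Thurston [T] proved that a closed hyperbolic 3-manifold has finitely many essential surfaces of each genus. Masters [Ma] and Kahn and Markovic [KM] estimated their number as the genus grows, and Han, Rao and Wan [HaRW] treated quasi-Fuchsian surfaces in cusped manifolds. The constants depend on $M$.

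(3) Lackenby and Tsvietkova [LT] showed that a hyperbolic 3-manifold of finite volume has at most $(c_1\operatorname{vol}M)^{c_2|\chi|}$ *embedded* essential surfaces of Euler characteristic at least $\chi$.

(4) The number of *disjoint* non-parallel embedded surfaces of bounded complexity is bounded in terms of the Heegaard genus [ES]. Biringer and Souto [BS] describe the manifolds of bounded rank whose injectivity radius is bounded below.

The rank is at most a constant times the volume, while manifolds of rank two already have unbounded volume. So a bound by rank is much more uniform than a bound by volume.

One source of infinitely many surfaces must be allowed for. An annulus of $F$ lying in a cusp can be spun around the cusp, and this can give infinitely many essential surfaces of one genus [HaRW]. The same operation is possible in a Margulis tube.

**Definition.** A loop in $M$ is *$\eta$-thin* if it is homotopic into a boundary torus, or to a multiple of a closed geodesic shorter than $\eta$. An *$\eta$-model* is an essential surface $f_0:F\to M$ together with a possibly empty multicurve $\Gamma\subset F$ whose components have $\eta$-thin images. A surface $f$ is a *twist* of this model if, after composition with a homeomorphism, it is homotopic to $f_0$ on each piece of $F$ cut along $\Gamma$. The homotopies are required to keep $\partial F$ in $\partial M$.

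Two twists of one model differ along each curve of $\Gamma$ by an element of the centralizer of its image. If the image is a primitive loxodromic element, the difference is only a power of a Dehn twist of $F$.

Our main result answers Question (1).

**Theorem 1.** *Given $n\ge1$ and $\eta>0$ there is a constant $C$ with the following property. In every hyperbolic 3-manifold $M$ of rank $r$ there are at most $Cr^{5n}$ $\eta$-models such that every essential surface with $\chi=-n$ is a twist of one of them. If $\partial M$ is empty or consists of tori, then $Cr^{5n/2}$ models suffice.*

In several cases the twisting disappears.

**Corollary.** *Let $M$ be hyperbolic of rank $r$.*

(1) *At most $C(n)r^{5n}$ systems of homotopy classes of curves in $\partial M$, simple or not, bound essential surfaces with $\chi=-n$.*

(2) *If $\partial M$ is empty or consists of tori, the complete orientable totally geodesic immersed surfaces with $\chi=-n$ have at most $C(n)r^{5n/2}$ distinct images.*

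(3) *If $M$ is closed, $\pi_1M$ has at most $C(g)r^{5g-5}$ conjugacy classes of genus $g$ surface subgroups that are closed under taking roots.*

For Question (2), the degree must grow linearly with the genus.

**Theorem 2.** *For each $g\ge2$ there are $a>0$ and closed hyperbolic 3-manifolds of arbitrarily large rank $r$ in which the surfaces of genus $g$ require at least $ar^{2g-2}$ models, for any $\eta$.*

An *accidental curve* of a surface is an essential non-peripheral simple closed curve whose image is homotopic into a boundary torus. Theorem 1 follows by induction from the next two results. In both, $M$ is hyperbolic of rank $r$, and $\partial M$ is empty or consists of tori.

**Theorem 3.** *Given $n$ and $\ell>0$ there is $C$ such that $M$ has a set $\mathcal C$ of at most $Cr$ closed geodesics shorter than $\ell$ with the following property. With at most $Cr$ exceptions, every essential surface with $\chi=-n$ has either an accidental curve, or a simple closed curve homotopic to a multiple of a member of $\mathcal C$.*

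In particular, for closed manifolds with injectivity radius bounded below, the number of surface subgroups of genus $g$, up to conjugacy, is at most linear in the rank.

**Theorem 4.** *Given $n$ there are $\ell>0$ and $C$ with the following property. Let $c$ be a primitive closed geodesic shorter than $\ell$. Suppose that an essential surface with $\chi=-n$ and no accidental curve has a simple closed curve homotopic to a multiple of $c$. Then $\pi_1(M-c)$ has rank at most $Cr$.*

**Remark on Theorem 1.** We do not determine the optimal degree, and our constants are not explicit. The bound of [LT], by contrast, is uniform in $\chi$. Also, we fix the Euler characteristic and not just the genus, so the Corollary does not contain the slope bounds of [HRW] and [HWZ].

Below, $C$ denotes constants that depend only on $n$ and on whichever of $\eta,\ell,b$ are present. Its value may change from line to line. Unless we say otherwise, $\partial M$ is empty or consists of tori, and $G=\pi_1M$. In this case every $\pi_1$-injective map of pairs with $\chi(F)<0$ is essential [HRW, Lemma 2.1].

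Geometric statements refer to the complete metric on the interior of $M$. The $\epsilon$-thin part is the set of points that lie on a non-trivial loop of length at most $\epsilon$. Fix $\epsilon_0$ less than half the Margulis constants in dimensions two and three. We use two standard facts.

**(A) Pleated surfaces** [T]. An essential surface with no accidental curve is homotopic to a pleated surface, which can be chosen to map a given essential non-peripheral simple closed curve onto its geodesic. Then $\operatorname{int}F$ has a complete hyperbolic metric of finite area for which $f$ is 1-Lipschitz. The cusps and collars of the $\epsilon_0$-thin part of $F$ are mapped into cusps and tubes respectively.

Each component of the $\epsilon_0$-thick part of $F$ has diameter at most $C$ and non-abelian fundamental group. Its image therefore meets the $\epsilon_0$-thick part of $M$. Hence there is $\epsilon=\epsilon(n)<\epsilon_0/4$ such that only the $\epsilon_0$-thin part of $F$ can be mapped into the $2\epsilon$-thin part of $M$.

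**(B) Drilling** [BB, Theorem 6.2]. If a closed geodesic $c$ is shorter than a universal constant, then the complement of its $\epsilon_0$-tube in $M$ is 2-bilipschitz to the complement of the corresponding $\epsilon_0$-cusp $P$ in the complete hyperbolic structure on $M-c$. The radius of the tube tends to infinity as the length of $c$ tends to zero. Hence so does the length of the meridian on $\partial P$.

**Proof of Theorem 1.** First suppose that $\partial M$ is empty or consists of tori. Let $d(F)$ be $|\chi(F)|$ plus the number of curves in a pants decomposition of $F$, so that $d(F)\le5n/2$. Cutting $F$ along a multicurve with $k$ components gives pieces whose values of $d$ add up to $d(F)-k$. We prove by induction on $d(F)$, for all $\eta$ at once, that $Cr^{d(F)}$ models suffice for maps of $F$.

We may assume $\eta<\epsilon_0$. Choose $\ell<\min(\eta,\epsilon)$ small enough for Theorem 4 and (B), and apply Theorem 3. Each exceptional surface serves as its own model, with $\Gamma$ empty. Every other surface $f$ can be cut in one of two ways.

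If $f$ has an accidental curve, cut along it. The pieces are essential surfaces in $M$.

Otherwise some simple closed curve is homotopic to a multiple of a geodesic $c\in\mathcal C$. Take a pleated representative that maps this curve onto $c$. By (A), the non-empty set $f^{-1}(c)$ lies in collars that are mapped into the $\epsilon_0$-tube about $c$. Remove these collars. The remaining pieces miss $c$, and their new boundary curves lie in the tube minus $c$. So they are essential surfaces in $M-c$, which has rank at most $Cr$ by Theorem 4.

In either case, apply the inductive hypothesis to the pieces, with $\eta/2$ in place of $\eta$. By (B), a loop that is $\eta/2$-thin in $M-c$ and non-trivial in $M$ is $\eta$-thin in $M$. Now record:

- the geodesic $c$, if there is one;
- the topological types of the pieces, and a model for each;
- the pairing of the boundary circles of the models, with orientations.

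There are at most $Cr\cdot C(Cr)^{d(F)-1}$ records. All surfaces with the same record are twists of one $\eta$-model, whose multicurve consists of the cutting curves and the multicurves of the models of the pieces. This completes the induction.

Now suppose that $M$ has non-empty geodesic boundary, and let $DM$ be its double along that boundary. The number of boundary components of $M$ is at most $b_1(M)\le r$, so $DM$ has rank at most $3r$. Let $\mathcal T$ be the Bass–Serre tree of the splitting of $DM$ into its two halves. Since $M$ is acylindrical, a non-trivial element fixes at most one edge of $\mathcal T$.

Given $f:F\to M$, let $\beta$ be the part of $\partial F$ that is mapped to the geodesic boundary. Let $Df:DF\to DM$ be the double along $\beta$, with $DF=F$ if $\beta$ is empty. Since $f$ is essential, the tree dual to $\beta$ embeds in $\mathcal T$, and $Df$ is essential. By the first part, all these doubles are twists of at most $Cr^{5n}$ models in $DM$. We show that each such model, with multicurve $\Gamma$, accounts for at most $C$ models in $M$.

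Suppose that a component $\alpha$ of $\Gamma$ crosses $\beta$ essentially. This means that its image is hyperbolic on $\mathcal T$, so it is a property of the model. Write the image as $z^p$, with $p\ge1$ and $z$ primitive. Then $z$ is loxodromic, with translation length less than $\epsilon_0$. We claim that $p=1$.

Let $\sigma$ be the reflection in a lift of the geodesic boundary that the axis of $z$ crosses. By the Margulis lemma at the crossing point, $z$ and $\sigma z\sigma$ have the same axis. Hence $\sigma z\sigma=z^{-1}$. Since $Df$ is injective on $\pi_1$ and commutes with the reflections, the reflection in any lift of $\beta$ crossed by the axis of $\alpha$ conjugates $\alpha$ to $\alpha^{-1}$. The product of two consecutive such reflections commutes with $\alpha$, so it is a power of $\alpha$. This product translates $\mathcal T$ by two edges, while $z$ translates it by at least two. Hence $p=1$.

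Twisting along such curves is therefore realized by Dehn twists, and we may delete them from $\Gamma$. Now $\Gamma$ can be isotoped off $\beta$. In each piece of $DF$ cut along $\Gamma$, the non-peripheral components of $\beta$ are determined by the action on $\mathcal T$, hence by the model. There are at most $C$ choices for which curves of $\Gamma$ belong to $\beta$, and for which pieces of $DF$ cut along $\Gamma\cup\beta$ make up $F$.

After these choices we know the homotopy class in $DM$ of $f$ on each piece of $F$. A non-trivial subgroup of $\pi_1M$ fixes only one vertex of $\mathcal T$ that corresponds to the half $M$. So these maps are determined up to homotopy in $M$. By acylindricity the homotopies can be made to keep $\partial F$ in $\partial M$. $\square$

**Proof of the Corollary.** Twisting does not change the boundary curves, which gives (1). Two totally geodesic twists of one model share a non-abelian subgroup up to conjugacy. They therefore lift to the same plane, which gives (2). In (3) every simple closed curve has primitive image, so twisting changes the surface only by Dehn twists. $\square$

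**Proof of Theorem 2.** Let $Q$ be a pair of pants. Fill each boundary torus of $Q\times S^1$ by a solid torus whose meridian is the circle factor. For $m\ge3$, let $B_m$ be a regular neighborhood of the three solid tori and $m$ pages $Q_1,\dots,Q_m$ of the form $Q\times\{t\}$. It is irreducible and atoroidal, and its boundary consists of $m$ incompressible surfaces of genus two.

Remove a ball from $S^1\times S^2$, and take two small arcs with endpoints on the boundary sphere. By Myers' theorem [My], the arcs are homotopic to arcs whose exterior $Z$ is irreducible, $\partial$-irreducible, acylindrical and atoroidal. The surface $\partial Z$ has genus two, and the natural surjection $\pi_1Z\to\mathbb Z$ kills its group. The associated $m$-fold cyclic cover $Z_m$ is connected and has $m$ boundary components of genus two.

Glue $Z_m$ to $B_m$ to get a closed orientable manifold $M_m$. It is Haken and atoroidal, hence hyperbolic. Its rank is at most a constant times $m$.

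Put $n=2g-2$ and choose $i_1<\dots<i_n$. In two of the solid tori, join the pages $Q_{i_k}$ by annuli according to the pairing $(1,2),(3,4),\dots$ of the indices $k$. In the third, use $(2,3),\dots,(n,1)$. The result is a connected orientable surface of genus $g$. Each annulus joins two different pages, so the surface is $\pi_1$-injective by the normal form theorem for graphs of groups. Its homology class is $\sum(-1)^kQ_{i_k}$.

For each $j$ there is a loop that crosses $Q_j$ once and returns through $Z_m$, missing the other pages. So the class determines $\{i_1,\dots,i_n\}$. It also follows that the rank of $M_m$ tends to infinity.

Two twists of one model are homologous up to sign, because they differ by singular tori and these are null-homologous in a closed hyperbolic manifold. Hence at least $\binom mn$ models are needed. $\square$

Theorems 3 and 4 rest on four lemmas. In the first three, $\mathcal S$ is a finite family of disjoint, connected, two-sided, properly embedded, $\pi_1$-injective surfaces in $M$, each with $\chi<0$ and first Betti number at most $b$. Let $T$ be the dual tree. We write $G_e$ and $G_v$ for the stabilizers of edges and vertices.

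Call a subgroup of a surface group *geometric* if it is conjugate to the group of a connected $\pi_1$-injective subsurface. Discs and annuli are allowed. Using representatives with geodesic boundary, one sees that the intersection of two geometric subgroups is geometric. Chains of geometric subgroups have length bounded in terms of the Betti number of the surface.

**Lemma 1.** *An intersection of edge groups of $T$ is geometric in each of those edge groups.*

**Proof.** Let $N$ be a component of $M$ cut along $\mathcal S$, and let $R\subset\partial N$ be the union of the copies of the surfaces. Let $(W,\Psi)$ be the characteristic pair of $(N,R)$. We use its enclosing property [JS]: if $K$ is a compact connected surface with $\pi_1K\ne1$, then a $\pi_1$-injective map $(K\times I,K\times\partial I)\to(N,R)$ that is not homotopic into $R$ is homotopic into $(W,\Psi)$.

Suppose that $e\ne e'$ are edges at a vertex corresponding to $N$, and that $H=G_e\cap G_{e'}$ is non-trivial. Each non-trivial finitely generated subgroup of $H$ gives a map as above. So it is carried by a lift of a component of $W$ that meets the lifted surfaces $e$ and $e'$.

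This component is an $I$-bundle, or a Seifert manifold meeting $R$ in fibered annuli. In both cases the two lifted components of $\Psi$ involved have the same stabilizer, which therefore lies in $H$. By the chain condition, $H$ is itself such a stabilizer.

Thus $H$ is the group of a subsurface on each side, and the two subsurfaces correspond by a homeomorphism. So a subgroup of $H$ is geometric in $G_e$ if and only if it is geometric in $G_{e'}$. By induction, the stabilizer of a segment is geometric in each of its edge groups. The lemma follows on taking intersections, again by the chain condition. $\square$

The next argument adapts the weights of Linnell's accessibility theorem [Li] and Dunwoody's folding sequences [D]. Closely related statements are due to Weidmann [W1] and Hill [Hi].

**Lemma 2.** *If no two surfaces of $\mathcal S$ are parallel, then $|\mathcal S|\le Cr$.*

**Proof.** Assume $|\mathcal S|\ge2$. If $G_v=G_e$ for an edge $e$ at $v$, then the corresponding piece of $M$ is the product of that surface with an interval [He, Theorem 10.2]. This is impossible at a vertex of valence one in $T/G$, because $\partial M$ consists of tori. So the action on $T$ is minimal. At a vertex of valence two it cannot hold for both edges, because the surfaces would be parallel.

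Call a subgroup *closed* if it is trivial or an intersection of edge groups. Its *height* is the greatest length of a chain of closed subgroups ending with it. By Lemma 1, heights are at most some $h=h(b)$. Put $w(H)=2^{-\operatorname{height}H}$ if $H$ is closed, and $w(H)=0$ otherwise. Then
$$w(K)\le\tfrac12w(H)\qquad\text{if $H$ is closed and $H\subsetneq K$.}\tag1$$

Consider connected graphs $Y$ on which $G$ acts with finite quotient and closed edge stabilizers, equipped with an equivariant map $\phi:Y\to T$ that takes edges to edges. Summing over orbits, put
$$\Phi(Y)=\sum_e w(G_e)-\sum_v w(G_v).$$
A suitable subdivision of the Cayley graph for $r$ generators is such a graph, and it has $\Phi=r-1$. We modify it by two moves, neither of which increases $\Phi$.

(a) Suppose that an edge $e$ has endpoints $v,u$, and that $G_v\cap G_{\phi(e)}\ne G_e$. Let $K$ be the smallest closed subgroup containing this intersection. Identify $ke$ with $e$ for all $k\in K$, equivariantly. The weight of $e$ falls by $w(G_e)-w(K)\ge w(G_e)/2$.

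If $u$ and $v$ lie in one orbit, its weight falls by at most $w(G_v)\le w(G_e)/2$. Suppose they do not. The weight of $v$ does not fall, since either $G_v$ is closed and contains $K$, or $w(G_v)=0$. If $G_u=G_e$, the weight of $u$ falls by exactly as much as that of $e$. Otherwise it falls by at most $w(G_u)\le w(G_e)/2$.

(b) Suppose that (a) does not apply, and that two edges $e\ne e'$ at a vertex $v$ have the same image. They have the same stabilizer $H=G_v\cap G_{\phi(e)}$. They lie in different orbits, since an element taking $e$ to $e'$ would belong to $H$. Identify them equivariantly. This removes an edge of weight $w(H)$.

Let $u,u'$ be the other endpoints. If they lie in one orbit, its weight falls by at most $w(H)$. Otherwise they merge into a vertex with stabilizer $\langle G_u,G_{u'}\rangle$. If one of $G_u,G_{u'}$ equals $H$, the total vertex weight falls by exactly $w(H)$. If neither does, it falls by at most $w(H)$, by (1).

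Move (b) lowers the number of edge orbits, and move (a) raises a height, so the process stops. Then $\phi$ is locally injective, hence an embedding, and it is onto by minimality. Therefore $\Phi(T)\le r-1$.

Write $\Phi(T)$ as the sum, over the vertices of $T/G$, of $\frac12\sum_{e\text{ at }v}w(G_e)-w(G_v)$. For a vertex of valence $k$, this term is at least $2^{-h}k/8$. Indeed:

- For $k\ge3$, use $w(G_v)\le w(G_e)$.
- For $k=2$, apply (1) to an edge with $G_e\neq G_v$.
- For $k=1$, the group $G_v$ fixes no edge, so $w(G_v)=0$.

Summing gives $|\mathcal S|\le2^{h+2}r$. $\square$

**Lemma 3.** *Suppose that the surfaces of $\mathcal S$ are closed, and that their first Betti numbers add up to at most $b$. Then the ranks of the components of $M$ cut along $\mathcal S$ add up to at most $Cr$.*

**Proof.** We may discard parallel copies. If one of the surfaces is geometrically infinite, it is a virtual fiber [Bo], [T]. Being embedded, it then cuts $M$ into $I$-bundles [He, Chapter 11], and the lemma is clear. So assume that all the surfaces are geometrically finite.

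We first show that each $x\ne1$ in $G$ has bounded fixed set in $T$. Suppose that $x$ fixes an edge. Its centralizer is cyclic or a cusp group, so it fixes a vertex. A geometrically finite edge group has only finitely many conjugacy classes of elements that are conjugate to $x$ in $G$. So the centralizer has finitely many orbits of edges fixed by $x$, and the fixed set is bounded.

To make the bound uniform we use descending subsurfaces, as in [CL] and [BCSZ]. For an oriented edge $e$, let $A_j(e)$ be the set of non-trivial elements that fix a segment of $j$ edges beginning with $e$. Then $A_{j+1}(e)$ consists of the elements of $G_e$ that lie in $A_j(e')$ for some edge $e'$ that follows $e$ without backtracking.

By induction, $A_j(e)$ is the set of non-trivial elements carried by a possibly disconnected $\pi_1$-injective subsurface of the surface of $e$. To see this, use the description of $G_e\cap G_{e'}$ in the proof of Lemma 1. A component of $\Psi$ in an $I$-bundle contributes the essential intersection of its other end with the subsurface for $A_j(e')$, transported along the fibers. An annulus of $\Psi$ contributes all of its group or nothing. Distinct components of $\Psi$ are disjoint, so the contributions together form a subsurface.

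Descending chains of such sets have length at most $C$, and there are at most $2b$ orbits of oriented edges. So for some $k\le C$ we have $A_k(e)=A_{k+1}(e)$ for all $e$. By the recursion, the sets are constant from then on. Since fixed sets are bounded, they are all empty. Thus the action is $k$-acylindrical.

We now apply Weidmann's rank formula [W2], in the following weak form. For a minimal $k$-acylindrical splitting of $G$ with non-trivial finitely generated edge groups,
$$\sum_v\operatorname{rank}G_v\le K(k)\Big(\operatorname{rank}G+\sum_e\operatorname{rank}G_e\Big),$$
where $K(k)$ depends only on $k$. The lemma follows. $\square$

**Lemma 4.** *Let $X_1,\dots,X_m$ be disjoint compact connected 3-dimensional submanifolds of $M$ with properly embedded frontiers. Let $f_i$ be an essential surface that lies in $X_i$ and misses its frontier. Let $c$ be empty, or else let $m=1$ and let $c$ be a simple closed geodesic onto which $f_1$ maps an essential simple closed curve.*

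*We can change the $X_i$ and homotope the $f_i$, keeping these properties, so that every frontier component has $\chi<0$ and is incompressible in $M-c$. Neither the first Betti number of the frontier of $X_i$ nor the rank of $\pi_1(X_i-c)$ increases. Closed frontiers remain closed.*

**Proof.** While the union of the frontiers has a compressing disc $D$ in $M-c$, compress along it. If $D$ lies outside the $X_i$, this adds a 2-handle to one of them.

If $D\subset X_i$, make $f_i$ transverse to $D$. The circles of $f_i^{-1}(D)$ bound discs in the surface, because $f_i$ is $\pi_1$-injective. Redefine $f_i$ on the outermost of these discs so that it misses $D$. This is a homotopy in the aspherical manifold $M$, and it does not affect the curve mapped to $c$. Cut $X_i$ along $D$ and keep the component containing the surface. This replaces $\pi_1(X_i-c)$ by a free factor.

The process ends, and it increases neither quantity. Since $M-c$ is hyperbolic, each remaining frontier component with $\chi\ge0$ bounds a ball or is boundary parallel. The region that it cuts off has abelian image in $G$, so it contains none of the $X_j$. Add this region to the adjacent $X_i$. $\square$

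We now attach a submanifold of bounded complexity to each surface. Identify $M$ with the complement of the open $\epsilon$-cusps, where $\epsilon$ is as in (A). Let $\rho$ be the retraction along the cusp rays.

Let $f$ be a pleated surface with $\chi=-n$ and no accidental curve, and let $F_\epsilon$ be the $\epsilon$-thick part of $F$. It has at most $C$ components, each of diameter at most $C$ and each meeting the $\epsilon_0$-thick part. So $f(F_\epsilon)$ stays within distance $C$ of the $\epsilon_0$-thick part of $M$. It follows that there is $\delta=\delta(n)<\epsilon/100$ such that the injectivity radius exceeds $100\delta$ on $\rho f(F_\epsilon)$. This set is covered by at most $C$ balls of radius $\delta$ centered in it.

The *footprint* $X(f)$ is the intersection with $M$ of the union of these balls and all the $\epsilon$-tubes that meet them. We perturb $\epsilon$ and the radii so that everything is in general position. The footprint has four properties.

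(F1) *$X(f)$ is connected, and it contains the surface $\rho f$ with its cusps truncated.* Indeed, each $\epsilon$-collar is mapped into an $\epsilon$-tube that meets the balls.

(F2) *The rank of $\pi_1X(f)$ and the first Betti number of the frontier of $X(f)$ are at most $C$.* The footprint is a union of at most $C$ balls, truncated balls and solid tori. Every non-empty intersection of two or more of these is convex. Near a cusp, convexity is meant in the Euclidean structure of the upper half-space. The theorems of van Kampen and Mayer–Vietoris bound the rank of $\pi_1X(f)$ and the Betti numbers of $X(f)$ and $X(f)\cap\partial M$. Duality then bounds those of $\partial X(f)$, and hence of the frontier.

(F3) *The core of every tube in $X(f)$ has a multiple homotopic to a simple closed curve of $F$.* The center of a ball meeting the tube lies in the $2\epsilon$-thin part. By (A) it is the image of a point in a collar.

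(F4) *If two footprints meet, then they share a tube or two of their balls meet.* This holds because a footprint contains every $\epsilon$-tube that meets its balls.

**Proof of Theorem 3.** We may assume $\ell<\delta$. Choose a footprint for each essential surface with $\chi=-n$ and no accidental curve.

Suppose first that $f_1,\dots,f_m$ are distinct surfaces with disjoint footprints. We claim that $m\le Cr$. Apply Lemma 4 with $c$ empty, and call the resulting submanifolds $X_i$. By (F2) and Lemma 2, their frontier components fall into at most $Cr$ parallelism classes.

The $X_i$ are distinct components of $M$ cut along these surfaces. So at most $Cr+1$ of them fail to be product regions between parallel surfaces. If $X_i$ is such a region $S\times I$, then $f_i$ is homotopic to a $\pi_1$-injective proper map to $S$, and hence to a covering of $S$ of degree at most $n$. Each parallelism class has at most $C$ such coverings. This proves the claim.

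Now take a maximal family $f_1,\dots,f_m$ with disjoint footprints, and let $\Lambda$ be the set of centers of all their balls. Then $|\Lambda|\le Cr$. Call an $\epsilon$-tube *deep* if its core is shorter than $\ell$. The other tubes have diameter at most $C$. Let $f$ be any surface with $\chi=-n$ and no accidental curve. By maximality, $X(f)$ meets some $X(f_i)$.

Suppose that $X(f)$ contains no deep tube. Then it has diameter at most $C$, and by (F4) it lies within distance $C$ of a point of $\Lambda$. The surface $F$ has no closed geodesic shorter than $\ell$, since its collar would be mapped into a deep tube.

By Mumford's compactness theorem, after a homeomorphism of $F$, a fixed generating set of $\pi_1F$ is represented by loops of length at most $C$ based in the $\epsilon_0$-thick part. Their images in $G$ move a lift of a point of $\Lambda$ by at most $C$. There are at most $C$ such elements, because the injectivity radius at that point exceeds $\delta$. So at most $Cr$ surfaces arise in this case. These are the exceptions.

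Suppose instead that $X(f)$ contains a deep tube. We claim that one of its deep tubes comes within distance $C$ of $\Lambda$. This is clear if it shares a deep tube with $X(f_i)$. Otherwise (F4) gives a ball of $X(f)$ within distance $C$ of $\Lambda$. That ball is joined to a deep tube of $X(f)$ by a chain of at most $C$ balls and tubes that are not deep.

Distinct $\epsilon$-tubes are at distance at least $\epsilon$ from each other. So at most $C$ of them come within distance $C$ of any one point. Let $\mathcal C$ be the set of cores of the deep tubes that come within distance $C$ of $\Lambda$. Then $|\mathcal C|\le Cr$, and (F3) finishes the proof. $\square$

**Proof of Theorem 4.** Take a pleated representative $f$ that maps the given curve onto $c$. If $\ell<\delta$, the balls of $X(f)$ miss $c$. So by (F1), $X(f)$ contains the $\epsilon$-tube about $c$. Add to $X(f)$ a thin collar of each boundary torus that it meets, and call the result $X$.

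The argument for (F2) gives a number $b=b(n)$, independent of $\ell$, that bounds both the rank of $\pi_1(X-c)$ and the first Betti number of the frontier $\Sigma$ of $X$. This frontier is closed. By Lemma 4 we may assume that every component of $\Sigma$ has genus at least two and is incompressible in $M-c$.

It suffices to prove that $\Sigma$ is incompressible in $M$. For then Lemma 3 bounds the sum of the ranks of the components of $M-X$ by $Cr$. The group $\pi_1(M-c)$ is generated by their groups, by $\pi_1(X-c)$, and by at most one further element for each component of $\Sigma$.

Give $M-c$ its complete hyperbolic metric, and let $P$ be the cusp in (B). There are two cases.

*Case 1: no non-trivial loop of $\Sigma$ is homotopic in $M-c$ into $P$.* We follow the argument of Bart [Ba] and Wu [Wu, Theorem 3.1]. Let $S$ be a component of $\Sigma$. Since $S$ is closed and $M-c$ has a cusp, $S$ is not a virtual fiber. So its group is geometrically finite.

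The boundary of its convex core consists of $\pi_1$-injective pleated surfaces, with area bounded in terms of $b$. Each of their points lies on a non-trivial loop of length at most some $L=L(b)$. Hence they miss the smaller cusp $P'\subset P$ at depth $L$.

It follows that each horoball over $P'$ is either disjoint from the convex hull of the limit set of $\pi_1S$ or contained in it. The second alternative is impossible. Such a horoball has trivial stabilizer in $\pi_1S$, so it would embed in the convex core, which has finite volume. Thus the closed geodesics of all loxodromic elements of $\pi_1S$ miss $P'$.

By (B), if $\ell$ is small in terms of $b$, the meridian is longer than $2\pi$ on $\partial P'$. The $2\pi$ theorem [BH] then gives a complete negatively curved metric on $\operatorname{int}M$ that agrees with the metric of $M-c$ outside $P'$. The closed geodesics above remain geodesics, so they are non-trivial in $G$. The parabolic elements of $\pi_1S$ belong to cusps of $M$, so they too are non-trivial in $G$. Hence $S$ is incompressible in $M$.

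*Case 2: some non-trivial loop of $\Sigma$ is homotopic in $M-c$ into $P$.* This case is close to [CGLS, Theorem 2.4.3]. Let $V\subset X$ be a thin solid torus about $c$. The manifold $X-\operatorname{int}V$ is irreducible and has incompressible boundary. The last part of the homotopy gives an essential singular annulus in it from $\Sigma$ to $\partial V$. By the annulus theorem [JS] there is an embedded annulus $A$ from $\Sigma$ to $\partial V$, with essential boundary curves.

Let $D\subset X$ be any properly embedded disc with boundary on $\Sigma$. As in Lemma 4, the circles of $f^{-1}(D)$ are trivial in $F$. So $\pi_1F$ fixes a vertex of the tree dual to $D$. A power of $c$ lies in this group, so $c$ fixes a vertex too. In particular, $A\cap\partial V$ is not a meridian, for otherwise $A$ would extend to a disc meeting $c$ once.

Let $U$ be a regular neighborhood of $V\cup A$ in $X$. It is a solid torus with core $c$. Its frontier in $X$ is an annulus whose core is a non-trivial power of $c$. Hence the closure $X'$ of $X-U$ is $\pi_1$-injective in $X$.

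Suppose that $\Sigma$ has a compressing disc $D$ in $X$. Then $\pi_1X$ has a non-trivial splitting over the trivial group, in which $\pi_1U$ fixes a vertex. Realize the splitting by a map from $X$ to a graph of aspherical spaces with one edge, sending $U$ into a vertex space. The preimage of the midpoint of the edge is a surface in $X'$ that misses $U$.

By the usual homotopies, fixed on $U$, we can make this surface incompressible in $X'$. It is then $\pi_1$-injective in $X$, so it consists of discs and spheres. These lie in $X-c$, which is irreducible with incompressible boundary. So each of them cuts off a ball, and the splitting is trivial. This is a contradiction.

Thus $\Sigma$ is incompressible in $X$. It is incompressible on the other side because it is incompressible in $M-c$. So it is incompressible in $M$, as required. $\square$
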